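\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\JM}{JM}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of the characterization of\\
  finite simple additively idempotent semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kendziorra and Zumbr\"agel characterized the finite
  (congruence-)simple additively idempotent semirings, outside one
  remaining class, as semirings of join-morphisms of a semilattice,
  and deduced the classification of finite simple semirings with an
  additively neutral element.  We give a short and self-contained
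  proof.  All cases are read off from one density statement about a
  smallest nontrivial quotient of the semiring, viewed as a semimodule
  over itself.  The same statement also settles the remaining class,
  which turns out to be larger than was conjectured.
\end{abstract}


\section{Introduction}

The classification of finite simple semirings has proceeded in stages.
The commutative ones were determined in~\cite{bashir}.
Monico~\cite{monico} reduced the general problem to additively
idempotent semirings, Zumbr\"agel~\cite{zum} solved it for semirings
with a zero, and Je\v{z}ek and Kepka~\cite{jezek} studied simple
semirings of $1$-preserving endomorphisms of a semilattice.
Kendziorra and Zumbr\"agel~\cite{KZ} then described all finite simple
additively idempotent semirings outside one class.  Related work on
semimodules over simple semirings can be found in~\cite{KN,KKN}.

Our aim is a much shorter proof of the characterization
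in~\cite{KZ}.  We begin with the terminology.

\begin{defn}
  A \emph{semiring} is a nonempty set $R$ with an associative and
  commutative addition and an associative multiplication that
  distributes over it from both sides.  It is \emph{additively
    idempotent} if $r+r=r$ for all $r$.  A \emph{congruence} is an
  equivalence relation compatible with both operations, and $R$ is
  \emph{simple} if it has no congruence besides $\id_R$ and $R\times
  R$.
\end{defn}

\begin{defn}
  An element $r\in R$ is \emph{right absorbing} if $Rr=\{r\}$,
  \emph{left absorbing} if $rR=\{r\}$, and \emph{absorbing} if it is
  both.  A \emph{zero} is an absorbing and additively neutral element.
\end{defn}

A \emph{semilattice} $(L,+)$ is an idempotent commutative semigroup,
ordered by $x\le y\Leftrightarrow x+y=y$.  If finite, it has a
greatest element $1$, and it is a lattice exactly when it has a least
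element $0$.  The additive maps $L\to L$, or \emph{join-morphisms},
form a semiring $\JM(L)$ under pointwise addition and composition.  We
write $\JM_1(L)$, $\Res(L)$ and $\Res_1(L)$ for the subsemirings of
maps that fix $1$, that fix $0$, and that fix both, respectively.

The greatest element of a finite additively idempotent semiring is
denoted by $\infty$.  As in~\cite{KZ} there are four cases, according
to whether $\infty$ is
\begin{enumerate}
\item neither right nor left absorbing,
\item right but not left absorbing,
\item left but not right absorbing,
\item absorbing.
\end{enumerate}
The characterization (Theorem~\ref{main} below) identifies the simple
semirings in each case with an explicit type of subsemiring of some
$\JM(L)$.  In Case~4 it assumes an irreducible semimodule $L$ with the
property
\begin{equation}\tag{$*$}
  \exists\,u\in L\ \ \forall\,x\in L\setminus\{1\}:\ u+x\ne 1\:.
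\end{equation}

The proof in~\cite{KZ} runs through more than thirty auxiliary
statements.  It obtains density from the transitive hull of an
auxiliary relation and reaches Case~3 through residuals and dual
lattices.  It also quotes the main theorem of~\cite{zum}, a theorem
of~\cite{jezek} and a lemma of~\cite{monico}.  We keep its general
plan, which goes back to~\cite{zum}, of representing $R$ on a small
semimodule.  Three changes make all the steps just listed unnecessary.

First, we take for $L$ a smallest nontrivial homomorphic image of the
semimodule $R$.  Then the minimality properties of $L$ are immediate.
Second, we prove a single density statement, valid in all cases: for
\emph{any} $a,b\ne1$ there is $p\in R$ with $px\le b\Leftrightarrow
x\le a$.  Third, we divide into cases by asking whether $R$ fixes $0$
and $1$.  In each case one map with at most two values is then visibly
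in $R$, and density produces the others.  Property $(*)$ enters in a
single line, at a coatom of $L$.

The following ideas are taken from earlier work.  The congruence
behind our density statement is, for $b=0$, the annihilator congruence
of \cite[Proposition~3.13]{zum}; see also~\cite{IRS}.  For general $b$
it is a one-sided syntactic congruence of a down-set,
cf.~\cite{polak}.  Lemma~\ref{faithful} combines the argument of
\cite[Lemma~3.11]{zum} and \cite[Lemma~2.11]{KZ} with a special case
of the lemma of Monico mentioned above.  Lemmas~\ref{upset}
and~\ref{criterion} isolate arguments that occur case by case
in~\cite{zum,KZ}.  We prove all of these.  The only result used
without proof is Wedderburn's description of finite simple rings, in
Section~\ref{sec_neutral}.  Numbered references to~\cite{zum,KZ} are
to the arXiv versions.

Section~\ref{sec_semimodules} constructs the semimodule and proves
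density.  Section~\ref{sec_embedding} derives the four types, and
Section~\ref{sec_subsemirings} shows that they are simple.  The
characterization is assembled in Section~\ref{sec_main}, and the
classification of finite simple semirings with an additively neutral
element follows in Section~\ref{sec_neutral}.  The last two sections
go beyond~\cite{KZ} and are not needed for these proofs.
Section~\ref{sec_remaining} treats Case~4 without $(*)$, and
Section~\ref{sec_example} gives a counterexample to the description
conjectured for it.


\section{Semimodules}\label{sec_semimodules}

In this section and the next, $R$ is a finite simple additively
idempotent semiring with $|R|>2$.  All semimodules in this paper are
finite and idempotent.

\begin{defn}
  A \emph{semimodule} is a finite semilattice $M$ together with a
  semiring homomorphism $R\to\JM(M)$, written as an action
  $(r,x)\mapsto rx$.  It is \emph{faithful} if this homomorphism is
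  injective and \emph{quasitrivial} if it is constant.
  Subsemimodules, congruences and homomorphisms refer to the addition
  and the action.  Following~\cite{KZ}, $M$ is \emph{irreducible} if
  it is not quasitrivial, its only congruences are $\id_M$ and
  $M\times M$, and $R$ acts as the identity on every proper
  subsemimodule.
\end{defn}

Since $R$ is simple, a semimodule is either faithful or quasitrivial.
Left multiplication makes $R$ a semimodule, and for $x\in M$ the
subsemimodule $Rx$ is a homomorphic image of $R$ under $r\mapsto rx$.

In every semilattice
\begin{equation}\label{join}
  x+y\le b\quad\Leftrightarrow\quad x\le b\ \text{ and }\ y\le b\:.
\end{equation}
So if $b$ is not the greatest element, the equivalence relation
$\pi_b$ with the two classes $\{x\mid x\le b\}$ and $\{x\mid x\nleq
b\}$ is compatible with addition.

\subsection{Existence of primitive semimodules}

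\begin{lemma}\label{faithful}
  Every homomorphic image $M$ of the semimodule $R$ with $|M|>1$ is
  faithful.
\end{lemma}

\begin{proof}
  Let $\varphi:R\to M$ be a surjective homomorphism and suppose that
  $M$ is quasitrivial.  Then $\varphi(rt)=\varphi(st)$ for all
  $r,s,t\in R$, so the kernel of $\varphi$ is a semiring congruence.
  As $|M|>1$, the map $\varphi$ is injective, and $rt=\infty t$ for
  all $r,t$.

  Hence $\infty(rt)=\infty t=(\infty r)(\infty t)$, so
  $t\mapsto\infty t$ is a semiring endomorphism of $R$.  If it is
  constant, so is the multiplication.  Otherwise it is injective, and
  $rt=t$ for all $r,t$.  Either way, every equivalence relation on $R$
  is compatible with multiplication.  Thus $\pi_b$, for $b\ne\infty$,
  is a congruence with two classes, which contradicts $|R|>2$.
\end{proof}

\begin{defn}
  A semimodule $L$ is \emph{primitive} if it is faithful, its only
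  congruences are $\id_L$ and $L\times L$, and each $x\in L$ satisfies
  $Rx=L$ or $|Rx|=1$.
\end{defn}

\begin{proposition}\label{existence}
  There is a primitive semimodule, and every irreducible semimodule is
  primitive.
\end{proposition}

\begin{proof}
  Among the homomorphic images of $R$ with more than one element,
  choose $L$ of least size.  It is faithful by Lemma~\ref{faithful}.
  Its quotients and its subsemimodules $Rx$ are again images of $R$,
  so each has $1$ or $|L|$ elements.  Hence $L$ is primitive.

  An irreducible semimodule $M$ is faithful.  If $Rx\ne M$, then $R$
  acts as the identity on $Rx$, so $|Rx|=1$ by Lemma~\ref{faithful}.
\end{proof}

\subsection{Density}

\begin{proposition}\label{density}
  Let $L$ be a primitive semimodule.
  \begin{enumerate}
  \item[(a)] For all $a,b\in L\setminus\{1\}$ there is $p\in R$ such
    that, for all $x\in L$,
    \[ px\le b\quad\Leftrightarrow\quad x\le a\:. \]
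  \item[(b)] If $Rx\ne L$, then $Rx=\{x\}$, and $x$ is the least or
    the greatest element of~$L$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) Write $x\sim y$ if $rx\le b\Leftrightarrow ry\le b$ for all
  $r\in R$.  By~\eqref{join} this is a congruence of $L$.  Suppose it
  is $L\times L$.  Then every $r\in R$ maps $L$ into a single class of
  $\pi_b$.  So $\pi_b$ is a congruence, and its two classes must be
  singletons.  Thus $|L|=2$ and every $r$ acts as a constant, which
  contradicts $|R|>2$.  Therefore $\sim$ is equality.

  If $x\nleq a$, then $a\not\sim a+x$, so some $r_x\in R$ satisfies
  $r_xa\le b$ and $r_xx\nleq b$.  Take $p:=\sum_{x\nleq a}r_x$; the
  sum is nonempty since $1\nleq a$.

  (b) Let $Rx=\{w\}$.  Then $rw\in Rx$, so $rw=rx$ for all $r\in R$.
  Hence $w\sim x$, that is, $w=x$.  If $x\ne1$, then for each $b\ne1$
  part (a) gives $p$ with $x=px\le b$.  So $x$ is the least element.
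\end{proof}


\section{Embedding of $R$ into $\JM(L)$}\label{sec_embedding}

For elements $a,b$ of a finite semilattice $L$ consider the
join-morphisms
\[
  k_b(x):=b\:,\qquad
  f_{a,b}(x):=\begin{cases} b&\text{if }x\le a,\\
    1&\text{otherwise,}\end{cases}\qquad
  e_{a,b}(x):=\begin{cases} 0&\text{if }x\le a,\\
    b&\text{otherwise,}\end{cases}
\]
the last one only if $L$ is a lattice.

\begin{defn}\label{types}
  Let $L$ be a finite semilattice with $|L|>1$.  A subsemiring $S$ of
  $\JM(L)$ is of
  \begin{description}
  \item[type I] if $L$ is a lattice, $S\subseteq\Res(L)$, and
    $e_{a,b}\in S$ for all $a,b\in L$;
  \item[type II] if $L$ is a lattice, $|L|>2$, $S\subseteq\Res_1(L)$,
    and
    \begin{itemize}
    \item[(II.1)] $f_{a,0}\in S$ for all $a\ne1$,
    \item[(II.2)] each $f\in S$ lies above some $f_{a,0}$ with $a\ne1$,
    \item[(II.3)] for all $a\notin\{0,1\}$ and $b\in L$ some $f\in S$
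      has $f(a)=b$;
    \end{itemize}
  \item[type III] if
    \begin{itemize}
    \item[(III.1)] $k_b\in S$ for all $b\in L$,
    \item[(III.2)] each $f\in S$ lies above some $k_b$,
    \item[(III.3)] for all $a\in L$ and $b\ne1$ some $f\in S$ has
      $f(x)=b$ for $x\le a$ and $f(x)>b$ for $x\nleq a$;
    \end{itemize}
  \item[type IV] if $S\subseteq\JM_1(L)$ and
    \begin{itemize}
    \item[(IV.1)] $f_{a,b}\in S$ for all $a\ne1$ and $b\in L$,
    \item[(IV.2)] each $f\in S$ lies above some $f_{a,b}$ with $a\ne1$.
    \end{itemize}
  \end{description}
\end{defn}

Type I is the class of~\cite{zum}.  Types II, III and IV are given by
conditions (6)--(8), (3)--(5) and (1)--(2) of~\cite{KZ}.

If a join-morphism has image $\{b,1\}$ with $b\ne1$, then the preimage
of $b$ is closed downwards and under sums, so the map is $f_{a,b}$ for
some $a\ne1$.  Hence the maps in (II.1) are the members of $\Res_1(L)$
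with image $\{0,1\}$, and those in (IV.1) are the members of
$\JM_1(L)$ with at most two values.  In particular the maps in (II.1),
(III.1) and (IV.1) form multiplicative ideals of $\Res_1(L)$, $\JM(L)$
and $\JM_1(L)$, each with more than one element.  So for our simple
semiring $R$ the next lemma shows that (II.2), (III.2) and (IV.2)
follow from (II.1), (III.1) and (IV.1).

\begin{lemma}\label{upset}
  Let $J\subseteq R$ with $RJ\cup JR\subseteq J$ and $|J|>1$.  Then
  each element of $R$ lies above an element of $J$.
\end{lemma}

\begin{proof}
  The set $U$ of elements above some element of $J$ contains $U+R$,
  $RU$ and $UR$.  So $\id_R\cup(U\times U)$ is a congruence.  It is
  not $\id_R$, hence $U=R$.
\end{proof}

Now let $L$ be a primitive semimodule and regard $R$ as a subsemiring
of $\JM(L)$.  We say that \emph{$1$ is fixed} if $R1=\{1\}$, and that
\emph{$0$ is fixed} if $L$ has a least element $0$ and $R0=\{0\}$.  By
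Proposition~\ref{density}(b), $Rx=L$ unless $x$ is a fixed $0$ or a
fixed $1$.  Consequently $\infty x=1$ unless $x$ is a fixed $0$.

\subsection{$0$ is fixed}

\begin{proposition}\label{zero_fixed}
  Let $0$ be fixed.  Then $R$ is of type I if $1$ is not fixed, and of
  type II if $1$ is fixed.
\end{proposition}

\begin{proof}
  Here $R\subseteq\Res(L)$ and $\infty=f_{0,0}$.  For $a\ne1$ take $p$
  with $px=0\Leftrightarrow x\le a$ from
  Proposition~\ref{density}(a).  Then $f_{a,0}=\infty p\in R$.

  If $1$ is not fixed, then each $b\in L$ equals $t1$ for some $t\in
  R$, and $e_{a,b}=tf_{a,0}\in R$ for $a\ne1$.  Also
  $e_{1,b}=e_{0,0}\in R$.

  If $1$ is fixed, then $R\subseteq\Res_1(L)$, and $|L|>2$ because
  $|R|>1$.  We have shown (II.1), and (II.3) says that $Ra=L$ for
  $a\notin\{0,1\}$.
\end{proof}

\subsection{$0$ is not fixed}

\begin{proposition}\label{zero_not_fixed}
  Suppose that $0$ is not fixed, so that $\infty=k_1$.
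  \begin{enumerate}
  \item[(a)] If $1$ is not fixed, then $R$ is of type III.
  \item[(b)] If $1$ is fixed, then $\infty$ is absorbing.  If moreover
    $L$ satisfies $(*)$, then $R$ is of type IV.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $u$ be a minimal element of $L$.  Then $u\ne1$, so $Ru=L$.

  (a) Choose $s\in R$ with $s1=u$.  By minimality of $u$ we have
  $s=k_u$.  Since $tk_u=k_{tu}$ for $t\in R$, (III.1) holds.  For
  (III.3) take $f=k_b$ if $a=1$, and otherwise $f=k_b+p$ with $p$ from
  Proposition~\ref{density}(a).

  (b) Now $R\subseteq\JM_1(L)$, in which $k_1$ is absorbing.  Let $c$
  be a \emph{coatom}, i.e., a maximal element of $L\setminus\{1\}$,
  and choose $s\in R$ with $sc=u$.  Then
  \begin{equation}\label{coatom}
    sx=u\quad\text{if }x\le c\:,\qquad
    u+sx=s(c+x)=s1=1\quad\text{if }x\nleq c\:.
  \end{equation}
  If $(*)$ holds for some element, it holds for every smaller one, so
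  we may assume that it holds for $u$.  Then \eqref{coatom} says that
  $s=f_{c,u}$.  Given $a\ne1$ and $b\in L$, choose $p,t\in R$ with
  $px\le c\Leftrightarrow x\le a$ and $tu=b$.  Then $f_{a,b}=tsp\in
  R$, which is (IV.1).
\end{proof}


\section{Subsemirings of $\JM(L)$}\label{sec_subsemirings}

We turn to the converse.  One test for simplicity serves all four
types.

\begin{lemma}\label{criterion}
  Let $S$ be a finite additively idempotent semiring.  Suppose that
  for all $r,s,c\in S$ with $r\nleq s$ and $c\ne\infty$ there are
  $p,q\in S$ with $psq\le c$ and $prq\nleq c$.  Then $S$ is simple.
\end{lemma}

\begin{proof}
  A congruence $\sim$ other than $\id_S$ relates some $r,s$ with
  $r\nleq s$.  Each $c\ne\infty$ is then related to a larger element,
  as $c=c+psq\sim c+prq>c$.  By finiteness, $c\sim\infty$ for all $c$.
\end{proof}

\begin{proposition}\label{simple}
  A semiring $S$ of type I, II, III or IV is simple, and it belongs to
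  Case 1, 2, 3 or 4, respectively.
\end{proposition}

\begin{proof}
  Let $r\nleq s$ and $c\ne\infty$ in $S$.  Choose $z\in L$ with
  $r(z)\nleq a:=s(z)$, and note that $a\ne1$.  For each type we
  identify $\infty$ and give $p,q$ as in Lemma~\ref{criterion}.

  \emph{Type I.}  Here $\infty=e_{0,1}$.  It is neither left nor right
  absorbing, since it differs from the zero $e_{0,0}$.  For
  $p=e_{a,1}$ and $q=e_{0,z}$ we get $psq=e_{0,0}$ and $prq=\infty$.

  \emph{Type II.}  Here $\infty=f_{0,0}$ is right absorbing.  It is
  not left absorbing, since $\infty f_{d,0}=f_{d,0}\ne\infty$ for
  $d\notin\{0,1\}$.  Choose $d\ne1$ minimal with $f_{d,0}\le c$.  Then
  $d\ne0$, so some $q\in S$ has $q(d)=z$.  Let $p=f_{a,0}$.  Since
  $psq(d)=0$, we have $psq\le f_{d,0}\le c$.  The map $f_{d,0}+prq$
  has image $\{0,1\}$ and sends $d$ to $1$, so it is $f_{d',0}$ with
  $d'<d$.  By the choice of $d$ it follows that $prq\nleq c$.

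  \emph{Type III.}  Here $\infty=k_1$ is left absorbing.  It is not
  right absorbing, since $k_bk_1=k_b$.  Choose $b$ maximal with
  $k_b\le c$; then $b\ne1$.  Let $q=k_z$, and let $p$ be the map given
  by (III.3) for $a$ and $b$.  Then $psq=k_b\le c$, while $prq=k_{b'}$
  with $b'>b$, so $prq\nleq c$.

  \emph{Type IV.}  Here $\infty=k_1$ is absorbing.  Choose $f_{d,b}\le
  c$ with $d\ne1$.  For $p=f_{a,b}$ and $q=f_{d,z}$ we get
  $psq=f_{d,b}$ and $prq=\infty$.
\end{proof}

\begin{proposition}\label{irreducible}
  If $S\subseteq\JM_1(L)$ is of type IV, then $L$ is an irreducible
  $S$-semimodule.
\end{proposition}

\begin{proof}
  As $f_{a,b}(a)=b$ for all $a\ne1$ and all $b$, the semimodule $L$ is
  not quasitrivial and its only proper subsemimodule is $\{1\}$.  If a
  congruence relates $a$ and $x$ with $x\nleq a$, then it relates
  $f_{a,b}(a)=b$ and $f_{a,b}(x)=1$ for every $b$.
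\end{proof}


\section{Main results}\label{sec_main}

The following theorem contains Theorems 5.1--5.4 of~\cite{KZ},
together with the characterization from~\cite{zum} to which the first
of them refers.

\begin{theorem}\label{main}
  Every semiring of type I, II, III or IV is finite, simple and
  additively idempotent, and belongs to Case 1, 2, 3 or 4,
  respectively.  For type IV, the underlying semilattice is an
  irreducible semimodule.

  Conversely, let $R$ be a finite simple additively idempotent
  semiring with $|R|>2$.
  \begin{enumerate}
  \item If $\infty$ is neither right nor left absorbing, in particular
    if $R$ has a zero, then $R$ is isomorphic to a semiring of type I.
  \item If $\infty$ is right but not left absorbing, then $R$ is
    isomorphic to a semiring of type II.
  \item If $\infty$ is left but not right absorbing, then $R$ is
    isomorphic to a semiring of type III.
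  \item If $\infty$ is absorbing and $R$ has an irreducible semimodule
    $L$ satisfying $(*)$, then $R$ is isomorphic to a subsemiring of
    $\JM_1(L)$ of type IV.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The first part is Propositions~\ref{simple} and~\ref{irreducible}.
  For the converse, let $L$ be a primitive semimodule, in Case~4 the
  given one (Proposition~\ref{existence}).  Suppose that of $0$ and
  $1$ only $0$ is fixed, or both, or neither, or only $1$.  By
  Propositions~\ref{zero_fixed}, \ref{zero_not_fixed}
  and~\ref{simple}, $R$ then belongs to Case 1, 2, 3 or 4,
  respectively.  The cases exclude each other, so the case of $R$
  determines what is fixed.  Propositions~\ref{zero_fixed}
  and~\ref{zero_not_fixed} now give the stated type.
\end{proof}


\section{Neutral elements}\label{sec_neutral}

We deduce the classification \cite[Theorem~7.4]{KZ}.  The element $1$
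of a semilattice is \emph{join-irreducible} if $a+b\ne1$ whenever
$a,b\ne1$.  We use Wedderburn's theorems in the following form
(see~\cite{herstein}): a nonzero finite ring with no proper nonzero
ideal is either a full matrix ring over a finite field or a ring of
prime order with zero multiplication.

\begin{theorem}
  A finite semiring $R$ with an additively neutral element is simple
  if and only if $|R|\le2$ or $R$ is isomorphic to one of the
  following:
  \begin{enumerate}
  \item a matrix ring $\Mat_n(\mathbb{F}_q)$ over a finite field,
    $n\ge1$,
  \item a ring of prime order with zero multiplication,
  \item a semiring of type I,
  \item a semiring of type II, with $1$ join-irreducible,
  \item a semiring of type III, with $L$ a lattice,
  \item a semiring of type IV, with $L$ a lattice and $1$
    join-irreducible.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The congruences of a ring correspond to its ideals, so the listed
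  rings are simple.  The other listed semirings are simple by
  Theorem~\ref{main}.

  Let $R$ be simple with $|R|>2$ and neutral element $o$.  It is known
  that $R$ is a ring or additively idempotent~\cite{monico}, and the
  argument is brief.  Choose $m\ge2$ such that the $m$-fold sum $mr$
  is additively idempotent for every $r$.  Then $m(mr)=mr$, so
  $r\mapsto mr$ is a semiring endomorphism.  If it is constant, then
  $mr=o$ for all $r$, so $R$ is a ring and Wedderburn's theorems
  apply.  Otherwise it is injective, so $r=mr$ for all $r$ and $R$ is
  additively idempotent.

  In the latter case let $L$ be a primitive semimodule.  As $L$ is
  faithful, $Rx=L$ for some $x$, and then $ox$ is a least element $0$
  of $L$.  Thus $L$ is a lattice and satisfies $(*)$ with $u=0$.  By
  Propositions~\ref{zero_fixed} and~\ref{zero_not_fixed}, $R$ is of
  one of the four types.  For types II and IV, $o\le f_{a,0}$ gives
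  $o(a)=0$ for all $a\ne1$, whereas $o(1)=1$.  Hence $1$ is
  join-irreducible.
\end{proof}


\section{The remaining case}\label{sec_remaining}

Proposition~\ref{density} also yields a description of Case~4 without
$(*)$.  The only new ingredient is a group of automorphisms.

Let $L$ be a finite semilattice with $|L|>1$, and let $G$ be a group
of automorphisms of $L$ such that
\begin{equation}\label{free}
  gx+hx=1\quad\text{for all }x\in L\text{ and all distinct }g,h\in G\:.
\end{equation}
Write $\JM_G(L)$ for the semiring of all maps in $\JM_1(L)$ that
commute with $G$.  For $a\ne1$ and $b\in L$ put
\[
  f^G_{a,b}(x):=\begin{cases} gb&\text{if }x\le ga\text{ with }g\in G,\\
    1&\text{if there is no such }g.\end{cases}
\]
Here $g$ is unique, since $x\le ga$ and $x\le ha$ imply
$g^{-1}x+h^{-1}x\le a\ne1$.  By \eqref{join} and \eqref{free},
$f^G_{a,b}\in\JM_G(L)$.  For $r\in\JM_G(L)$ we have
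$rf^G_{a,b}=f^G_{a,r(b)}$.  Also $f^G_{a,b}r=f^G_{a',b}$, where $a'$
is the greatest element with $r(a')\le a$; if there is no such
element, the product is $k_1=f^G_{a,1}$.  So the maps $f^G_{a,b}$ form
a multiplicative ideal.

\begin{defn}
  A subsemiring of $\JM_G(L)$ is of \emph{type IV$_G$} if it contains
  all the maps $f^G_{a,b}$ and each of its elements lies above one of
  them.
\end{defn}

\begin{theorem}\label{remaining}
  A semiring of type IV$_G$ is simple, its greatest element is
  absorbing, and $L$ is an irreducible semimodule over it.
  Conversely, every finite simple additively idempotent semiring $R$
  with $|R|>2$ and absorbing greatest element is isomorphic to a
  semiring of type IV$_G$ for some $L$ and $G$.
\end{theorem}

\begin{proof}
  In type IV$_G$ the greatest element is $k_1$, which is absorbing.
  By \eqref{free},
  \begin{equation}\label{sum_one}
    b+f^G_{a,b}(x)=1\quad\text{whenever }x\nleq a\:.
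  \end{equation}
  Let $r,s,c,z,a$ be as in the proof of Proposition~\ref{simple}, and
  choose $f^G_{d,b}\le c$.  For $p=f^G_{a,b}$ and $q=f^G_{d,z}$ we get
  $psq=f^G_{d,b}\le c$, and $psq+prq=k_1$ by \eqref{sum_one}.  So
  $prq\nleq c$, and Lemma~\ref{criterion} gives simplicity.
  Irreducibility follows as in Proposition~\ref{irreducible}: a
  congruence that relates $b$ and $f^G_{a,b}(x)$, with $x\nleq a$,
  relates $b$ and $1$ by \eqref{sum_one}.

  For the converse let $L$ be a primitive semimodule.  By the proof of
  Theorem~\ref{main} only $1$ is fixed, so $Rx=L$ for all $x\ne1$.
  Let $G$ be the automorphism group of the semimodule $L$; then
  $R\subseteq\JM_G(L)$.  Let $u,c,s$ be as in \eqref{coatom}, which
  was derived without $(*)$.

  \emph{Step 1: $G$ satisfies \eqref{free}.}  If $gx+hx\ne1$, choose
  $t\in R$ with $t(gx+hx)=u$.  Then $g(tx)=u=h(tx)$ by minimality of
  $u$.  So $tx\ne1$, and $g$ and $h$ agree on $R(tx)=L$.

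  \emph{Step 2: for $a,x\in L$ we have $x\le a$ if and only if every
    $q\in R$ with $q(a+x)=1$ has $qa=1$.}  One direction is trivial.
  If $x\nleq a$, take $p$ with $pa\le c$ and $px\nleq c$.  By
  \eqref{coatom}, $q=sp$ has $qa=u$ and $q(a+x)=1$.

  \emph{Step 3: $R$ contains some $f^G_{d,y}$ with $y\ne1$.}  Choose
  $j\in R\setminus\{\infty\}$ with $|jL|$ least, and let $y,y'\in
  jL\setminus\{1\}$.  Each $r\in R$ is injective on $jL$ or maps it to
  $\{1\}$, so $ry=1\Leftrightarrow ry'=1$.  By Step~2,
  \[ ry\le r'y\quad\Leftrightarrow\quad ry'\le r'y'
    \qquad\text{for all }r,r'\in R\:. \]
  Hence $ry\mapsto ry'$ is a well-defined automorphism $g$ of the
  semimodule $L$.  Since $r(gy)=ry'$ for all $r$,
  Proposition~\ref{density}(a) gives $gy=y'$.  As $j$ commutes with
  $G$, it follows that $jL=Gy\cup\{1\}$.  By \eqref{free}, distinct
  elements of $Gy$ are incomparable.  So if $d$ is the greatest
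  element with $jd=y$, then $jx=y\Leftrightarrow x\le d$.  Applying
  $G$ gives $j=f^G_{d,y}$.

  Finally, given $a\ne1$ and $b\in L$, choose $p,t\in R$ with $px\le
  d\Leftrightarrow x\le a$ and $ty=b$.  Then $f^G_{a,b}=tjp\in R$, and
  Lemma~\ref{upset} completes the proof.
\end{proof}


\section{An example}\label{sec_example}

Conjecture 8.7 of~\cite{KZ}, see also~\cite{KKL}, asserts that every
simple semiring in Case~4 with an irreducible semimodule violating
$(*)$ is isomorphic to a semiring $R'$ from
\cite[Construction~8.3]{KZ}.  Such an $R'$ is built from a semilattice
and a finite group $H$, and we need only two features of it.  If $H$
is trivial, then $R'$ is of type IV.  Otherwise each element of
$R'\setminus\{\infty\}$ has a component in $H$, all components occur,
and elements with different components have sum $\infty$.  The ordered
set $R'\setminus\{\infty\}$ is then disconnected.

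Let $L=\{1\}\cup\{m_i,n_i\mid i\in\mathbb{Z}/4\mathbb{Z}\}$, ordered
by $m_i,m_{i+1}<n_i<1$.  This is a semilattice, and
$L\setminus\{1\}$ is connected.  Let $g$ shift all indices by $2$.
Then $G=\{\id,g\}$ satisfies \eqref{free}.  The maps in $\JM_G(L)$
that lie above some $f^G_{a,b}$ form a semiring $R$ of type IV$_G$.
By Theorem~\ref{remaining}, $R$ is simple with absorbing greatest
element and $L$ is irreducible.  Since $u+gu=1$ for all $u$, property
$(*)$ fails.

The map $f^G_{a,b}$ increases with $b$ and decreases with $a$.  So the
maps $f^G_{a,b}$ with $a,b\ne1$ lie in one component of
$R\setminus\{\infty\}$.  Every element of $R\setminus\{\infty\}$ lies
above one of them, hence $R\setminus\{\infty\}$ is connected.

A semiring $S$ of type IV contains an idempotent $e\ne\infty$ with
$|eSe|=2$, namely $f_{a,a}$ for $a\ne1$.  In $R$, any idempotent
$e\ne\infty$ fixes some $x\ne1$, and $ef^G_{x,b}e$ sends $x$ to $eb$.
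Taking $b=x$, $gx$ and $1$ shows that $|eRe|\ge3$.  Thus $R$ is
isomorphic to no $R'$, and the conjecture is false.


\end{document}
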